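\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A gradient flow proof of the monotonicity theorem]
{A gradient flow proof of the monotonicity theorem for subharmonic functions on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kulikov, Nicola, Ortega-Cerd\`a and Tilli on the distribution of a function whose Laplacian is bounded below. We thicken a superlevel set and push it back uphill by the gradient flow. Taylor's formula says where it lands, and Liouville's formula says how much volume it keeps. This works at every level, critical or not, so no approximation by Morse functions is needed. We also deduce the sharp convex inequality of the same authors, with its cases of equality, from a pointwise comparison.
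\end{abstract}
\maketitle

\section{Main results}

Nicola and Tilli \cite{NT} and Kulikov \cite{Ku} found that the isoperimetric inequality gives sharp bounds for the distribution of weighted analytic functions. Kulikov, Nicola, Ortega-Cerd\`a and Tilli \cite{KNOT} then showed that a lower bound on the Laplacian is all that matters. Their monotonicity theorem holds on Riemannian manifolds, and it yields the Wehrl entropy and Faber--Krahn inequalities on the sphere, the plane and the hyperbolic disc. In this note we prove it by comparing the volumes of two sets, without integrating over the level surfaces of the function.

We begin with the setting. Let $M$ be a smooth Riemannian manifold of dimension $n$, without boundary and not necessarily complete. We write $|A|$ for the volume of $A\subset M$ and put $V=|M|\in(0,+\infty]$. Throughout, we suppose that there is a continuous function $H:(0,V)\to(0,+\infty)$ such that
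\begin{equation}\label{isop}
\mathcal H^{n-1}(\partial A)^2\ge H(|A|)
\end{equation}
whenever $A$ is open and relatively compact, $\partial A$ is of class $C^\infty$, and $0<|A|<V$. If $V$ is finite we set $H(V)=0$.

Fix $c>0$. We call $u\in C^2(M)$ \emph{admissible} if $\Delta u\ge -c$ and $\{u\ge t\}$ is compact for every $t\in\R$. Its distribution function
\[
\mu(t)=|\{u\ge t\}|
\]
is non-increasing and left-continuous, and $0<\mu<V$ on the interval $(\inf u,\max u)$.

\begin{theorem}\label{diff}
If $u$ is admissible, then for every $t\in(\inf u,\max u)$
\begin{equation}\label{dini}
\liminf_{h\to0^+}\frac{\mu(t-h)-\mu(t)}{h}\ge\frac{H(\mu(t))}{c\mu(t)}.
\end{equation}
In particular $\mu'\le -H(\mu)/(c\mu)$ almost everywhere on $(-\infty,\max u)$. If $u$ is also a Morse function, then $\mu$ is locally absolutely continuous.
\end{theorem}

The equation corresponding to \eqref{dini} is
\begin{equation}\label{ode}
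g'(t)=-\frac{H(g(t))}{cg(t)}.
\end{equation}
We solve it backward in $t$. In accordance with $H(V)=0$, a solution that reaches a finite $V$ stays there. Let $\Phi$ be a primitive of $cs/H(s)$ on $(0,V)$. As long as $g<V$, equation \eqref{ode} says that $t+\Phi(g(t))$ is constant.

\begin{theorem}\label{mon}
If $u$ is admissible, then $t+\Phi(\mu(t))$ is non-increasing on $(\inf u,\max u)$. Consequently, for every $t_2<\max u$, the solution of \eqref{ode} with $g(t_2)=\mu(t_2)$ exists on $(-\infty,t_2]$ and satisfies $g\le\mu$ there.
\end{theorem}

The applications to coherent states go through the following consequence.

\begin{theorem}\label{contr}
Let $F:\R\to\R$ be smooth and strictly increasing, with $F(-\infty)=0$. Let $\mu_0>0$ solve \eqref{ode} on an interval $(-\infty,t_0)$, $t_0\in\R$, with $\mu_0(t_0^-)=0$. Suppose that $u$ is admissible and
\begin{equation}\label{norm}
\int_M F(u)\,d{\rm Vol}=\int_{-\infty}^{t_0}F'(t)\mu_0(t)\,dt=1.
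\end{equation}
Then $u\le t_0$, and every continuous convex $G:[0,F(t_0)]\to\R$ with $G(0)=0$ satisfies
\begin{equation}\label{convex}
\int_M G(F(u))\,d{\rm Vol}\le\int_{-\infty}^{t_0}G'(F(t))F'(t)\mu_0(t)\,dt.
\end{equation}
If the two sides are finite and equal, $G$ is not linear and $M$ is not a circle, then $\mu=\mu_0$ on $(-\infty,t_0)$.
\end{theorem}

These are Theorems 1.1--1.3 of \cite{KNOT}; we follow the numbering of the arXiv version. There $H$ is of class $C^1$, and the differential inequality is stated for Morse functions at almost every level. The circle is not excluded there, but the statement about equality can fail on it; see Remark~\ref{circle}.

We use the isoperimetric inequality in Minkowski's form. If $K$ is compact, $0<|K|<V$, and $K_r=\{p:\operatorname{dist}(p,K)<r\}$, then
\begin{equation}\label{mink}
|K_r|\ge |K|+r\sqrt{H(|K|)}+o(r)\qquad\text{as } r\to0^+.
\end{equation}
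This is a standard restatement of \eqref{isop}, and the Appendix recalls its short proof. That is the only place where Sard's theorem and the coarea formula occur, and they are applied there to a smooth cut-off function. In the three geometries treated in \cite{KNOT} even this step can be skipped, because the classical theorems of Brunn--Minkowski and Schmidt are already statements about $|K_r|$; see \cite[Chapter~2]{BZ}.

The proofs in \cite{NT,Ku,KNOT} and in the independent work of Frank \cite{Fr} all follow one scheme. One expresses $\mu'$ by the coarea formula, applies the Cauchy--Schwarz inequality on a regular level surface, and evaluates the flux of $\nabla u$ by the divergence theorem. To reach all admissible functions, \cite{KNOT} also uses the density of Morse functions in the strong $C^2$ topology, together with comparison and continuous dependence for \eqref{ode}. The scheme is that of Talenti's comparison theorem \cite{Ta}. Talenti's version needs no Morse functions, because it carries out the same three steps with Sobolev truncations and sets of finite perimeter; see \cite{MV,GP} for recent forms of it on curved spaces. Here the three steps are replaced by the single inclusion \eqref{incl}, which asks nothing of the level sets.

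Several of our ingredients are familiar from other problems. For a $1$-Lipschitz function $f$, the inclusion $\{f\ge t\}_r\subset\{f\ge t-r\}$ is the usual way to compare Minkowski content with the derivative of the distribution function; see \cite[Section~4]{ADG}. The gradient flow is what lets a bound on the Laplacian take the place of the Lipschitz bound. Controlling a Jacobian by a Laplacian is typical of the Alexandrov--Bakelman--Pucci method \cite{Ca}, and we complete a square as in the first-order expansion of a sup-convolution \cite{BL}. The single crossing used in Section~\ref{sec:contr} is the idea of \cite[Lemma~3.1]{KNOT}, and an instance of the cut criterion of Karlin and Novikoff \cite{KN}.

\section{Proof of Theorems \ref{diff} and \ref{mon}}\label{sec:main}

Let $\phi_\eps$ be the flow of the $C^1$ vector field $\nabla u$. Since $u$ does not decrease along orbits, each forward orbit stays in a compact set, so $\phi_\eps$ is defined for all $\eps\ge0$. It is a $C^1$ diffeomorphism onto its image, and by Liouville's formula its Jacobian at $p$ is $\exp\int_0^\eps\Delta u(\phi_\tau(p))\,d\tau$. Hence, for every Borel set $E$,
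\begin{equation}\label{liou}
|\phi_\eps(E)|\ge e^{-c\eps}|E|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{diff}]
Put $K=\{u\ge t\}$, $m=|K|$ and $\lambda=cm/\sqrt{H(m)}$. For small $\eps>0$, the set $K_{2\lambda\eps}$ and its forward orbits lie in the compact set $\{u\ge t-1\}$, where the gradient and the Hessian of $u$ are bounded. Each $p\in K_{2\lambda\eps}$ is joined to $K$, inside $K_{2\lambda\eps}$, by a curve shorter than $2\lambda\eps$, and along this curve $|\nabla u|\le|\nabla u(p)|+O(\eps)$. This and Taylor's formula along the orbit of $p$ give, uniformly in $p$,
\[
u(p)\ge t-2\lambda\eps|\nabla u(p)|-O(\eps^2),\qquad
u(\phi_\eps(p))=u(p)+\eps|\nabla u(p)|^2+O(\eps^2).
\]
Since $x^2-2\lambda x\ge-\lambda^2$ for all $x$, there is a constant $C>0$ such that
\begin{equation}\label{incl}
\phi_\eps(K_{2\lambda\eps})\subset\{u\ge t-h\},\qquad h=\lambda^2\eps+C\eps^2.
\end{equation}
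Now take volumes. By \eqref{liou}, \eqref{mink} and the choice of $\lambda$,
\[
\mu(t-h)\ge e^{-c\eps}\bigl(m+2cm\eps+o(\eps)\bigr)=m+cm\eps+o(\eps)=m+\frac{H(m)}{cm}\,h+o(h).
\]
As $\eps$ varies, $h$ takes all small positive values, so this is \eqref{dini}.

The bound on $\mu'$ follows wherever the monotone function $\mu$ is differentiable; below $\inf u$ both of its sides vanish. Finally, the critical points of a Morse function are isolated, and near any other point $u$ can be taken as a coordinate. By Fubini's theorem, preimages of null sets under $u$ are then null, which means that $\mu$ is locally absolutely continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mon}]
Let $\inf u<t_1<t_2<\max u$ and $\theta<1$. The function $\psi(t)=\theta t+\Phi(\mu(t))$ is upper semicontinuous, so it has a maximum on $[t_1,t_2]$. By \eqref{dini}, at each $t\in(t_1,t_2]$ we have
\[
\psi(t-h)\ge\psi(t)+(1-\theta)h+o(h)>\psi(t)
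\]
for small $h>0$. The maximum is therefore at $t_1$. Letting $\theta\to1$ in $\psi(t_1)\ge\psi(t_2)$ proves the monotonicity.

It follows that, for $\inf u<t\le t_2$, the number $\Phi(\mu(t_2))+t_2-t$ lies between $\Phi(\mu(t_2))$ and $\Phi(\mu(t))$. So the solution $g(t)=\Phi^{-1}\bigl(\Phi(\mu(t_2))+t_2-t\bigr)$ is defined and is at most $\mu(t)$. Levels $t\le\inf u$ occur only when $M$ is compact, and for them $g(t)\le V=\mu(t)$ trivially.
\end{proof}

\section{Proof of Theorem \ref{contr}}\label{sec:contr}

For $0<s<V$ let $u^*(s)=\sup\{t:\mu(t)\ge s\}$, and define $v(s)$ by $\mu_0(v(s))=s$. The latter makes sense because the right-hand side of \eqref{ode} is continuous and negative for $0<g<V$, so that $\mu_0$ takes each value in $(0,V)$ exactly once. The functions $u^*$ and $v$ are non-increasing, their distribution functions are $\mu$ and $\mu_0$, and $v+\Phi$ is constant.

If $u^*(s_2)<t_1<t_2<u^*(s_1)$, then $s_1\le\mu(t_2)\le\mu(t_1)<s_2$, and Theorem~\ref{mon} gives $t_2-t_1\le\Phi(s_2)-\Phi(s_1)$. Thus
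\begin{equation}\label{lip}
0\le u^*(s_1)-u^*(s_2)\le v(s_1)-v(s_2)\qquad\text{for } s_1<s_2,
\end{equation}
so $u^*-v$ is continuous and non-decreasing. By \eqref{norm} we have $\int_0^VF(u^*)\,ds=\int_0^VF(v)\,ds=1$, hence $u^*(s_0)=v(s_0)$ for some $s_0$. It follows that
\begin{equation}\label{between}
u^*(s)\ \text{ lies between }\ v(s_0)\ \text{ and }\ v(s)\qquad\text{for every } s.
\end{equation}
In particular $\max u=u^*(0^+)\le t_0$.

By the layer cake formula, the two sides of \eqref{convex} are $\int_0^VG(F(u^*))\,ds$ and $\int_0^VG(F(v))\,ds$. All these integrals exist in $[-\infty,+\infty)$, since $\int_0^x(G')_+\le Cx$ by convexity. Subtracting a linear function from $G$ changes both sides by the same amount, so we may assume that $G$ has a minimum at $y=F(v(s_0))$. Then $G$ does not decrease as we move away from $y$, and \eqref{between} gives
\begin{equation}\label{pointwise}
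G(F(u^*(s)))\le G(F(v(s)))\qquad\text{for every } s.
\end{equation}
Integrating, we obtain \eqref{convex}.

Suppose now that the two sides are finite and equal, but $u^*\not\equiv v$. By continuity, \eqref{pointwise} is an equality for every $s$. By \eqref{norm} the monotone function $u^*-v$ takes both signs, so it is non-zero for $s$ near $0$ and near $V$. For such $s$ the convex function $G$ takes the same value at two distinct points on one side of its minimum, so it is constant between $y$ and $F(v(s))$. Hence $G$ is constant on $\bigl(F(v(V^-)),F(t_0)\bigr)$, and the original $G$ is linear provided that $v(V^-)=-\infty$.

This last condition holds unless $M$ is a circle. If $M$ is not compact, then $v(V^-)\le u^*(V^-)=\inf u=-\infty$. If $M$ is compact and $n\ge2$, then \eqref{isop} for complements of small balls gives $H(s)\le C(V-s)$ near $V$, so $\Phi(V^-)=+\infty$. If $M$ is compact and $n=1$, then it is a circle, because \eqref{isop} forces it to be connected. \qed

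\begin{remark}\label{circle}
On the circle of length $1$ we may take $H(s)=2s\sqrt{1-s}$, $c=1$, $t_0=0$ and $\mu_0(t)=1-(1+t)_+^2$, so that $-1<v<0$. Choose $F(t)=ae^t$ and a constant function $u$ satisfying \eqref{norm}. For the non-linear function $G(x)=(x-F(-1))_+$, both sides of \eqref{convex} equal $1-F(-1)$, although $\mu\ne\mu_0$. So the exception in Theorem~\ref{contr} is necessary.
\end{remark}

\begin{remark}
For logarithms of analytic functions one has to allow the value $-\infty$. The proofs apply to any continuous $u:M\to[-\infty,+\infty)$, $u\not\equiv-\infty$, that has compact superlevel sets and is $C^2$ with $\Delta u\ge-c$ where it is finite. Indeed, Section~\ref{sec:main} takes place inside superlevel sets, and the proof of \eqref{lip} shows that $u^*$ is still finite on $(0,V)$.
\end{remark}

\section{Appendix, Minkowski's form of the isoperimetric inequality}

We recall the standard deduction of \eqref{mink} from \eqref{isop}; compare \cite[\S14.2]{BZ} and \cite[Section~3]{ADG}. For small $r$ the set $K_r$ is relatively compact, and $|K_r|\to|K|<V$ as $r\to0^+$. Take a piecewise linear function of $\operatorname{dist}(\cdot,K)$ that equals $1$ near $K$, has compact support in $K_r$, and has Lipschitz constant less than $1+1/r$. Mollifying it in finitely many charts, we get $f\in C_c^\infty(K_r)$ with $f=1$ near $K$ and $|\nabla f|\le1+1/r$.

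For $0<s<1$ the set $\{f>s\}$ lies between $K$ and $K_r$, and by Sard's theorem it has smooth boundary $\{f=s\}$ for almost every such $s$. By \eqref{isop} and the coarea formula,
\[
\min_{[\,|K|,|K_r|\,]}\sqrt H\le\int_0^1\mathcal H^{n-1}(\{f=s\})\,ds\le\int_M|\nabla f|\,d{\rm Vol}\le(1+r)\,\frac{|K_r|-|K|}{r}.
\]
The left-hand side tends to $\sqrt{H(|K|)}$ as $r\to0^+$, which gives \eqref{mink}. \qed

\begin{thebibliography}{KNOT}

\bibitem[ADG]{ADG} L. Ambrosio, S. Di Marino and N. Gigli, \emph{Perimeter as relaxed Minkowski content in metric measure spaces}, Nonlinear Anal. \textbf{153} (2017), 78--88; arXiv:1603.08412.

\bibitem[BL]{BL} S. G. Bobkov and M. Ledoux, \emph{From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities}, Geom. Funct. Anal. \textbf{10} (2000), 1028--1052.

\bibitem[BZ]{BZ} Yu. D. Burago and V. A. Zalgaller, \emph{Geometric inequalities}, Springer, Berlin, 1988.

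\bibitem[Ca]{Ca} X. Cabr\'e, \emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 425--457.

\bibitem[Fr]{Fr} R. L. Frank, \emph{Sharp inequalities for coherent states and their optimizers}, Adv. Nonlinear Stud. \textbf{23} (2023); arXiv:2210.14798.

\bibitem[GP]{GP} V. Gimeno i Garcia and V. Palmer, \emph{Isoperimetry and Talenti-type theorems for Poisson equation in complete and non-compact Riemannian manifolds}, arXiv:2612.06232.

\bibitem[KN]{KN} S. Karlin and A. Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. \textbf{13} (1963), 1251--1279.

\bibitem[Ku]{Ku} A. Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem[KNOT]{KNOT} A. Kulikov, F. Nicola, J. Ortega-Cerd\`a and P. Tilli, \emph{A monotonicity theorem for subharmonic functions on manifolds}, Adv. Math. \textbf{479} (2025), 110423; arXiv:2212.14008.

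\bibitem[MV]{MV} A. Mondino and M. Vedovato, \emph{A Talenti-type comparison theorem for ${\rm RCD}(K,N)$ spaces and applications}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No. 157.

\bibitem[NT]{NT} F. Nicola and P. Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30.

\bibitem[Ta]{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\end{thebibliography}

\end{document}
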